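\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\one{\mathbf{1}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}

\begin{document}

\title{Sharpness of the Interpolation Bound in the Hardy-Littlewood Majorant Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of growth of the constant in the Hardy-Littlewood majorant problem when $p \geq 3$ is an integer and when $3 \leq p \leq 4$. For $p=3$ and polynomials of degree $N$, the answer is $N^{1/18}$. In all of these cases the bound given by interpolation is sharp. We also prove that it is not sharp for any $2<p<3$.
\end{abstract}

\section{Introduction}

Let $e(\theta)=e^{2\pi i\theta}$ and $[N]=\{0,\dots,N-1\}$, and let $\|\cdot\|_p$ be the norm of $L^p([0,1])$. A non-empty set $\Lambda\subseteq[N]$ and complex numbers $a_n$ with $|a_n|\leq 1$ determine two trigonometric polynomials
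\begin{equation}\label{DG}
D(\theta)=\sum_{n\in\Lambda}e(n\theta), \qquad G(\theta)=\sum_{n\in\Lambda}a_n e(n\theta).
\end{equation}
The majorant constant is
$$
B_p(N)=\sup_{\Lambda,\,(a_n)}\frac{\|G\|_p}{\|D\|_p}.
$$
Throughout, $p>2$, $p'=p/(p-1)$, and $k$ is the integer with $2k\leq p<2k+2$. We write $X\lesssim Y$ or $Y\gtrsim X$ if $X\leq CY$ with $C$ depending only on $p$, and $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

This paper is about the rate at which $B_p(N)$ grows with $N$, and in particular about whether the following estimate can be improved.

\begin{thm}\label{interp}
For all $p>2$ we have
\begin{equation}\label{gamma}
B_p(N)\lesssim N^{\gamma(p)}, \qquad \text{where}\quad \gamma(p)=\frac{(p-2k)(2k+2-p)}{2p^2}.
\end{equation}
\end{thm}

If $p$ is an even integer, Parseval's identity gives $B_p(N)=1$. Theorem \ref{interp} is the standard consequence of interpolating between two consecutive even exponents (cf. \cite{GR}, \cite{MS}). We recall the argument in Section \ref{upper}.

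The problem goes back to Hardy and Littlewood \cite{HaLi}, who noticed that $\|G\|_3\leq\|D\|_3$ can fail and asked whether it holds up to a constant. Bachelis \cite{Ba} showed that no such constant exists unless $p$ is even. The rate of growth became important through the work of Mockenhaupt \cite{Mo}, who showed that bounds of the form $B_p(N)\leq C_{p,\epsilon}N^{\epsilon}$ would imply the restriction conjecture. Such bounds were ruled out by Green and Ruzsa \cite{GR} for $p=3$, and independently by Mockenhaupt and Schlag \cite{MS} in general.

\begin{thm}\label{known}
If $p>2$ is not an even integer, there is an $\eta(p)>0$ such that $B_p(N)\gtrsim N^{\eta(p)}$.
\end{thm}

The proofs of Theorem \ref{known} start from one polynomial that violates the majorant inequality by a small factor and multiply together many rescaled copies of it. The exponents obtained in this way are small. To our knowledge, the correct exponent has not been determined for any $p>2$ other than the even integers. Our main result determines it for all the odd integers and on the interval $[3,4]$, with no loss of $N^\epsilon$ or of logarithms.

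\begin{thm}\label{main}
Suppose that $p\geq 3$ is an integer, or that $3\leq p\leq 4$. Then
$$
B_p(N)\approx N^{\gamma(p)} \qquad \forall N\geq 1.
$$
In particular, $B_3(N)\approx N^{1/18}$, and $B_p(N)\approx N^{1/(2p^2)}$ for every odd $p \geq 3$. The lower bound is attained with coefficients $a_n=\pm1$.
\end{thm}

Some restriction on $p$ is necessary, as the first part of the next theorem shows.

\begin{thm}\label{other}
\begin{enumerate}
\item[(i)] If $2<p<3$, then $B_p(N)\lesssim N^{(p-2)/(p^2(p-1))}$.
\item[(ii)] For all $p>2$ we have $B_p(N)\gtrsim N^{\beta(p)}$, where
$$
\beta(p)=\frac{\min(p-2k,\,2k+2-p)}{2p\,\min(p,\,2k+1)}.
$$
\end{enumerate}
\end{thm}

Since $(p-1)(4-p)>2$ for $2<p<3$, the exponent in (i) is smaller than $\gamma(p)$. Hence, in the range $2<p<4$, Theorem \ref{interp} is sharp if and only if $p\geq 3$. We have not found the exact exponent when $2<p<3$, or when $p>4$ is not an integer. In those cases $\beta(p)>\gamma(p)/2$, so the exponent is now known to within a factor of $2$.

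Our examples resemble the construction that Hambrook and {\L}aba \cite{HL} used to prove the sharpness of the $L^2$ restriction theorem for fractal measures. Their measure lives on nested spheres. The set of radii contains arithmetic progressions but is random enough to have Fourier decay, and the curvature of the spheres passes this decay on to the whole measure. A suitable density then selects Knapp examples stacked along the progressions, and these resonate.

That density is supported on a small part of the measure. This is harmless in an $L^2$ estimate, but in the majorant problem the coefficients are normalized in $\ell^\infty$, and the resonance has to involve most of the set. We achieve this by working modulo a prime. The spheres correspond to the dilates of a moment curve, and the whole set of radii is an arithmetic progression. The randomness now comes from Gauss sums, which attach the Legendre symbol of $t$ to the dilate of radius $t$ and so conceal the progression. Coefficients equal to the same Legendre symbol uncover it without discarding any points. A digit expansion moves the example to the integers.

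Several ingredients are borrowed. When $k=1$ and all radii are used, our set is the cone in $\FF_q^3$. Mockenhaupt and Tao \cite{MT} used quadratic residues to show that this cone has no extension estimates below $L^4$, and our example for $p=3$ is essentially theirs, transferred to $\ZZ$. The Fourier decay of cones over moment curves comes from counting roots of polynomials, as in \cite{AGHP}. The $L^4$ flatness of shifted Legendre sequences is familiar from the merit factor problem \cite{HJ}, \cite{JKS}; we prove the averaged version that we need.

Sections \ref{digits}--\ref{sets} set up the construction, and Section \ref{meaning} explains it informally. The lower bounds in Theorems \ref{main} and \ref{other} are proved in Sections \ref{full}--\ref{growth}, apart from a character sum estimate that is deferred to Section \ref{claim}. Section \ref{upper} contains the upper bounds.

\section{The digit map $\pi$}\label{digits}

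We will use the following theorem of Marcinkiewicz and Zygmund \cite[Chapter X, \S 7]{Zy}.

\begin{thm}\label{MZ}
Let $1<r<\infty$ and $f(\theta)=\sum_{n\in[L]}c_ne(n\theta)$. Then
$$
\int_0^1|f(\theta)|^r d\theta\approx\frac1L\sum_{j\in[L]}|f(\theta_0+j/L)|^r \qquad \forall\theta_0\in\RR,
$$
with implied constants depending only on $r$.
\end{thm}

For a box $Q=[L_0]\times\dots\times[L_d]$, define
$$
\pi(x)=x_0+L_0x_1+L_0L_1x_2+\dots+L_0\cdots L_{d-1}x_d.
$$
This is a bijection from $Q$ to $[L_0\cdots L_d]$.

\begin{lemma}\label{transfer}
Let $1<r<\infty$. For all complex numbers $(c_x)_{x\in Q}$,
$$
\int_0^1\Big|\sum_{x\in Q}c_xe(\pi(x)\theta)\Big|^r d\theta
\approx\int_{[0,1]^{d+1}}\Big|\sum_{x\in Q}c_xe(x\cdot\omega)\Big|^r d\omega,
$$
with implied constants depending only on $r$ and $d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $\pi(x)=x_0+L_0\pi'(x_1,\dots,x_d)$, and put
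$$
f(\theta,\phi)=\sum_{x\in Q}c_x\,e\big(x_0\theta+\pi'(x_1,\dots,x_d)\phi\big).
$$
By Theorem \ref{MZ} in the first variable,
\begin{align*}
\int_0^1|f(\theta,L_0\theta)|^r d\theta
&=\int_0^1\frac1{L_0}\sum_{j\in[L_0]}\Big|f\Big(\frac{\phi+j}{L_0},\phi\Big)\Big|^r d\phi\\
&\approx\int_0^1\!\!\int_0^1|f(\theta,\phi)|^r d\theta\, d\phi.
\end{align*}
Now fix $\theta$ and apply the induction hypothesis to the integral in $\phi$.
\end{proof}

We will only need these two results for $r\in\{p,p'\}$ and $d\leq 2k$, so the constants will depend only on $p$.

\section{The numbers $q$, $T$, $H$, $N_q$}\label{numbers}

Until the end of Section \ref{growth}, we assume that $2k<p<2k+2$. Let $q$ be an odd prime, sufficiently large in terms of $p$. We define integers $T$ and $H$ according to three cases.

\begin{itemize}
\item[(a)] If $2k<p\leq 2k+1$, then $T=q$ and $H=\lfloor q^{2k+1-p}\rfloor$.
\item[(b)] If $k=1$ and $3<p<4$, then $T=\lfloor q^{(4-p)/(p-2)}\rfloor$ and $H=1$.
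\item[(c)] If $k\geq2$ and $2k+1<p<2k+2$, then $T=q$ and $H=1$.
\end{itemize}

In every case $2\leq T\leq q$, $H \geq 1$, and $H/q\to0$ as $q\to\infty$. Let
$$
Q=[T]\times[q]^{2k-1}\times\big[\lceil q/H\rceil\big], \qquad N_q=|Q|.
$$
Then
\begin{equation}\label{size}
N_q\approx q^p \ \text{ in (a)},\qquad N_q\approx q^{p/(p-2)}\ \text{ in (b)},\qquad N_q=q^{2k+1}\ \text{ in (c)}.
\end{equation}

\section{The set $\Lambda$ and the coefficients $a_n$}\label{sets}

We identify the field $\FF_q$ with $[q]$, write $e_q(x)=e(x/q)$, and use $\EE$ for averages over finite sets. Let $\chi$ be the Legendre symbol modulo $q$, with $\chi(0)=0$. The Gauss sum $\tau=\sum_{t\in\FF_q}\chi(t)e_q(t)$ satisfies $|\tau|=q^{1/2}$ and
\begin{align}
\label{gauss1}
\sum_{t\in\FF_q}\chi(t)e_q(bt)&=\tau\chi(b) \qquad \forall b\in\FF_q,\\
\label{gauss2}
\sum_{z\in\FF_q}e_q(bz^2)&=\tau\chi(b) \qquad \forall b\in\FF_q,\ b\neq0.
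\end{align}

Fix two shifts $y,w\in\FF_q$, to be chosen later. Our set of radii is
$$
I=\{y+u:u\in[T]\}\setminus\{0\}\subseteq\FF_q.
$$
For $t\in I$ and $z\in\FF_q$, define
$$
x(t,z)=\Big(t-y,\ tz,\ \dots,\ tz^{2k-1},\ \Big\lfloor\frac{tz^{2k}+w}{H}\Big\rfloor\Big)\in Q.
$$
Here $t-y$, $tz^j$, and $tz^{2k}+w$ are computed in $\FF_q$ and then regarded as integers in $[q]$. The first two coordinates determine $t$ and $z$, so the points $x(t,z)$ are distinct. We set
$$
\Lambda=\{\pi(x(t,z)):t\in I,\ z\in\FF_q\}\subseteq[N_q],\qquad a_{\pi(x(t,z))}=\chi(t),
$$
and define $D$ and $G$ by (\ref{DG}).

For $\xi=(\xi_0,\dots,\xi_{2k})\in\FF_q^{2k+1}$, let $P_\xi(z)=\xi_0+\xi_1z+\dots+\xi_{2k}z^{2k}$, and let
$$
\mathcal D(\xi)=\sum_{t\in I}\sum_{z\in\FF_q}e_q(tP_\xi(z)),\qquad
\mathcal G(\xi)=\sum_{t\in I}\sum_{z\in\FF_q}\chi(t)e_q(tP_\xi(z)).
$$
Suppose that $H=1$. Apply Lemma \ref{transfer}, and then Theorem \ref{MZ} with $L=q$ in each variable. Translating the coordinates by $-y$ and $w$ only introduces unimodular factors, so
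\begin{equation}\label{norms}
\|D\|_p^p\approx\EE_\xi|\mathcal D(\xi)|^p,\qquad \|G\|_p^p\approx\EE_\xi|\mathcal G(\xi)|^p.
\end{equation}

For general $H$, we leave the last variable continuous. For $\phi\in[0,1]$, define $c_\phi:\FF_q\to\CC$ by
\begin{equation}\label{cdef}
e(\phi\lfloor x/H\rfloor)=\sum_{b\in\FF_q}c_\phi(b)e_q(bx)\qquad\forall x\in[q].
\end{equation}
Use Lemma \ref{transfer}, then Theorem \ref{MZ} in the first $2k$ variables, and then (\ref{cdef}) with $x=tz^{2k}+w$. This gives
\begin{equation}\label{normsH}
\|D\|_p^p\approx\EE_{\xi'\in\FF_q^{2k}}\int_0^1\Big|\sum_{b\in\FF_q}c_\phi(b)\,\mathcal D(\xi',b)\,e_q(bw)\Big|^p d\phi.
\end{equation}
The same formula holds with $G$ and $\mathcal G$ in place of $D$ and $\mathcal D$.

\section{The meaning of the numbers, sets, and coefficients}\label{meaning}

This section is not needed for the proofs. Suppose first that $H=1$. Up to translation, the points $x(t,z)$ form the union of the dilates $t\Gamma$, $t\in I$, of the curve $\Gamma=\{(1,z,\dots,z^{2k})\}$. These dilates are analogous to the nested spheres of \cite{HL}.

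When $k=1$, the transform of such a union is a Gauss sum times a one-dimensional transform in the radius, much as for a radial measure in $\RR^d$. The difference is that the dilate $t\Gamma$ picks up the factor $\chi(t)$. Thus $\mathcal D$ behaves like a polynomial of length $T$ with random signs, while $\mathcal G$ behaves like a Dirichlet kernel of length $T$. We would like $T$ to be large. The limit comes from the frequencies $(\xi_0,0,0)$, at which curvature gives no cancellation, and the value of $T$ in case (b) is the point where they begin to dominate $\|D\|_p$. At $p=3$ this value reaches $q$ and there are no more radii to add.

When $T=q$, the set is also a union of $q$ punctured lines, that is, of arithmetic progressions modulo $q$. Each carries a fraction $1/q$ of the set, and we will see that $|\mathcal D(\xi)|\lesssim\mathcal D(0)/q$ for $\xi\neq0$. As in \cite{HL}, each progression is as heavy as the Fourier decay permits. With the coefficients $\chi(t)$, the progressions resonate with one another whenever $P_\xi$ is a constant times a square.

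Finally, if $p<2k+1$, the frequency $\xi=0$ contributes less to $\EE_\xi|\mathcal D(\xi)|^p$ than the others. We use this room to merge blocks of $H$ consecutive values of the last coordinate. This divides $N_q$ by $H$ and leaves both norms essentially unchanged.

\section{The norms $\|D\|_p$ and $\|G\|_p$ when $T=q$}\label{full}

This section covers cases (a) and (c), in which $I=\FF_q\setminus\{0\}$. We take $y=0$.

\begin{lemma}\label{complete}
We have $|\mathcal D(0)|\leq q^2$, and $|\mathcal D(\xi)|\leq2kq$ for $\xi\neq0$. For each $b\neq0$, there are at least $q^k$ vectors $\xi'\in\FF_q^{2k}$ with $|\mathcal G(\xi',b)|\geq q^{3/2}/2$.
\end{lemma}

\begin{proof}
Summing first in $t$, and using (\ref{gauss1}) for $\mathcal G$, we get
$$
\mathcal D(\xi)=q\,|\{z:P_\xi(z)=0\}|-q,\qquad \mathcal G(\xi)=\tau\sum_{z\in\FF_q}\chi(P_\xi(z)).
$$
If $\xi\neq0$, then $P_\xi$ has at most $2k$ roots. This proves the first statement. Now let $R$ run over the $q^k$ monic polynomials of degree $k$. The polynomials $bR^2$ are distinct and have leading coefficient $b$. If $P_\xi=bR^2$, then $\chi(P_\xi(z))=\chi(b)$ unless $R(z)=0$, and so $|\mathcal G(\xi)|\geq q^{1/2}(q-k)$.
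\end{proof}

For odd integers $p$, Lemma \ref{complete} and (\ref{norms}) are all that we need. To allow $H>1$, we also need to know that $c_\phi$ is concentrated on a few frequencies.

\begin{lemma}\label{clemma}
Uniformly in $\phi$, we have $\|c_\phi\|_{\ell^{p'}}\lesssim1$ and $\|c_\phi\|_{\ell^p}\gtrsim1$. Moreover,
\begin{equation}\label{czero}
\int_0^1|c_\phi(0)|^p d\phi\leq H/q.
\end{equation}
\end{lemma}

\begin{proof}
We have $qc_\phi(b)=f(-b/q)$, where
$$
f(\theta)=\sum_{x\in[q]}e(\phi\lfloor x/H\rfloor+x\theta).
$$
By Theorem \ref{MZ} with $\theta_0=0$, the Dirichlet kernel $\sum_{n\in[L]}e(n\theta)$ has $L^{p'}$ norm $\approx L^{1/p}$. Let $J=\lfloor q/H\rfloor$. By Lemma \ref{transfer} for the box $[H]\times[J]$, the part of $f$ with $x<HJ$ has $L^{p'}$ norm $\approx H^{1/p}J^{1/p}$. The rest of $f$ is a modulated Dirichlet kernel of length less than $H$. Hence $\|f\|_{p'}\lesssim q^{1/p}$, and Theorem \ref{MZ} gives
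$$
\sum_b|c_\phi(b)|^{p'}\approx q^{1-p'}\|f\|_{p'}^{p'}\lesssim1.
$$
The second estimate follows, because $1=\|c_\phi\|_{\ell^2}^2\leq\|c_\phi\|_{\ell^p}\|c_\phi\|_{\ell^{p'}}$.

As a function of $\phi$, the quantity $c_\phi(0)$ is a trigonometric polynomial whose coefficients lie in $[0,H/q]$ and sum to $1$. Thus $|c_\phi(0)|\leq1$ and $\int_0^1|c_\phi(0)|^2d\phi\leq H/q$, which proves (\ref{czero}).
\end{proof}

\begin{lemma}\label{fullnorms}
In cases (a) and (c),
$$
\EE_w\|D\|_p^p\lesssim q^p+Hq^{2p-2k-1},\qquad \EE_w\|G\|_p^p\gtrsim q^{3p/2-k}.
$$
\end{lemma}

\begin{proof}
Fix $\xi'$ and $\phi$. By the Hausdorff-Young inequality on $\FF_q$ and Lemmas \ref{complete} and \ref{clemma},
\begin{align*}
\Big(\EE_w\Big|\sum_bc_\phi(b)\mathcal D(\xi',b)e_q(bw)\Big|^p\Big)^{1/p}
&\leq\Big(\sum_b|c_\phi(b)\mathcal D(\xi',b)|^{p'}\Big)^{1/p'}\\
&\lesssim q+q^2|c_\phi(0)|\,\one_{\xi'=0}.
\end{align*}
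Inserting this in (\ref{normsH}) and using (\ref{czero}), we obtain the first estimate.

Since $p\geq2$, Parseval's identity gives
\begin{align*}
\EE_w\Big|\sum_bc_\phi(b)\mathcal G(\xi',b)e_q(bw)\Big|^p
&\geq\Big(\sum_b|c_\phi(b)\mathcal G(\xi',b)|^2\Big)^{p/2}\\
&\geq\sum_{b\neq0}|c_\phi(b)|^p|\mathcal G(\xi',b)|^p.
\end{align*}
By Lemma \ref{complete}, $\EE_{\xi'}|\mathcal G(\xi',b)|^p\gtrsim q^{3p/2-k}$ for every $b\neq0$. By Lemma \ref{clemma} and the fact that $H/q\to0$, we have $\int_0^1\sum_{b\neq0}|c_\phi(b)|^pd\phi\gtrsim1$ for large $q$. The second estimate now follows from (\ref{normsH}) for $G$.
\end{proof}

\section{The norms $\|D\|_p$ and $\|G\|_p$ when $T<q$}\label{short}

We turn to case (b), where $k=1$ and $H=1$. We take $w=0$.

\begin{lemma}\label{shortnorms}
In case (b), there is a $y\in\FF_q$ such that
$$
\|D\|_p^p\lesssim q^{p/2}T^{p/2}+q^{p-2}T^{p-1},\qquad \|G\|_p^p\gtrsim q^{p/2}T^{p-1}.
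$$
\end{lemma}

\begin{proof}
For $s\in\FF_q$, define
$$
\Phi_y(s)=\sum_{u\in[T]}\chi(y+u)e_q(us),\qquad \Psi_y(s)=\sum_{u\in[T]}\chi(y+u)^2e_q(us).
$$
We claim that
\begin{equation}\label{fekete}
\EE_y\EE_s|\Phi_y(s)|^4\leq5T^2.
\end{equation}
The proof is postponed to Section \ref{claim}. As $p<4$, it follows that we can fix $y$ with
\begin{equation}\label{Phi}
\EE_s|\Phi_y(s)|^p\lesssim T^{p/2}.
\end{equation}

The sum $\Psi_y$ is a Dirichlet kernel with at most one term missing. We have $|\Psi_y|\leq T$ and $\EE_s|\Psi_y(s)|^2\leq T$. On the other hand, there are at least $q/(6T)$ integers $s$ with $0\leq s\leq q/(6T)$, and for each of them $\operatorname{Re}\Psi_y(s)\geq(T-1)/2\geq T/4$. Therefore
\begin{equation}\label{Psi}
\EE_s|\Psi_y(s)|^p\approx T^{p-1}.
\end{equation}

Suppose that $\xi_2\neq0$, and let $\Delta(\xi)=\xi_0-\xi_1^2/(4\xi_2)$. Completing the square and using (\ref{gauss2}), we find that
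$$
\sum_{z\in\FF_q}e_q(tP_\xi(z))=\tau\chi(\xi_2)\chi(t)e_q(t\Delta(\xi))\qquad\forall t\neq0.
$$
Summing over $t\in I$, without and with the coefficient $\chi(t)$, gives
\begin{equation}\label{radial}
|\mathcal D(\xi)|=q^{1/2}|\Phi_y(\Delta(\xi))|,\qquad |\mathcal G(\xi)|=q^{1/2}|\Psi_y(\Delta(\xi))|.
\end{equation}
For fixed $\xi_1$ and $\xi_2$, the map $\xi_0\mapsto\Delta(\xi)$ is a bijection of $\FF_q$. The lower bound on $\|G\|_p^p$ therefore follows from (\ref{norms}), (\ref{Psi}), and (\ref{radial}).

If $\xi_2=0$ and $\xi_1\neq0$, then $\mathcal D(\xi)=0$. If $\xi_1=\xi_2=0$, then $|\mathcal D(\xi)|=q|\Psi_y(\xi_0)|$. Together with (\ref{radial}), this shows that
$$
\EE_\xi|\mathcal D(\xi)|^p\leq q^{p/2}\,\EE_s|\Phi_y(s)|^p+q^{p-2}\,\EE_s|\Psi_y(s)|^p.
$$
The upper bound on $\|D\|_p^p$ follows from (\ref{norms}), (\ref{Phi}), and (\ref{Psi}).
\end{proof}

\section{The growth of $\|G\|_p/\|D\|_p$}\label{growth}

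We now insert the values of $T$ and $H$ from Section \ref{numbers}, and use (\ref{size}).

In case (a), $Hq^{2p-2k-1}\leq q^p$. By Lemma \ref{fullnorms}, there is a $w$ for which
$$
\frac{\|G\|_p^p}{\|D\|_p^p}\gtrsim q^{(p-2k)/2}\approx N_q^{(p-2k)/(2p)}=N_q^{p\beta(p)}.
$$
In case (b), $T^{(p-2)/2}\approx q^{(4-p)/2}$, so the two terms in the upper bound of Lemma \ref{shortnorms} are comparable. Hence
$$
\frac{\|G\|_p^p}{\|D\|_p^p}\gtrsim q^{(4-p)/2}\approx N_q^{(p-2)(4-p)/(2p)}=N_q^{p\gamma(p)}.
$$
In case (c), $q^p\leq q^{2p-2k-1}$. By Lemma \ref{fullnorms}, there is a $w$ for which
$$
\frac{\|G\|_p^p}{\|D\|_p^p}\gtrsim q^{(2k+2-p)/2}=N_q^{p\beta(p)}.
$$

By (\ref{size}) and Bertrand's postulate, for every large $N$ there is a large prime $q$ with $N\lesssim N_q\leq N$. Since $B_p(N)$ is non-decreasing and at least $1$, we conclude that, for all $N$, we have $B_p(N)\gtrsim N^{\beta(p)}$ in cases (a) and (c), and $B_p(N)\gtrsim N^{\gamma(p)}\geq N^{\beta(p)}$ in case (b). For even $p$ we have $\beta(p)=\gamma(p)=0$ and there is nothing to prove. This establishes Theorem \ref{other}(ii). If $p=2k+1$, then $\beta(p)=\gamma(p)=1/(2p^2)$. In view of Theorem \ref{interp}, this also establishes Theorem \ref{main}.

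\section{Upper bounds on $B_p(N)$}\label{upper}

In this section, $\Lambda\subseteq[N]$ and $|a_n|\leq1$ are arbitrary.

\begin{proof}[Proof of Theorem \ref{interp}]
Let $\alpha=(2k+2-p)/2$, so that $p=2k\alpha+(2k+2)(1-\alpha)$. By H\"older's inequality and the majorant inequality for even exponents,
\begin{align*}
\|G\|_p^p&\leq\|D\|_{2k}^{2k\alpha}\,\|D\|_{2k+2}^{(2k+2)(1-\alpha)}\\
&\leq\|D\|_p^{2k\alpha}\big(\|D\|_\infty^{2\alpha}\|D\|_p^p\big)^{1-\alpha}
=\|D\|_p^p\Big(\frac{\|D\|_\infty}{\|D\|_p}\Big)^{2\alpha(1-\alpha)}.
\end{align*}
Theorem \ref{MZ} gives $\|D\|_\infty=D(0)\lesssim N^{1/p}\|D\|_p$, and $2\alpha(1-\alpha)=p^2\gamma(p)$.
\end{proof}

For $2<p<3$, we will replace the $L^4$ endpoint in this argument by a weak-type estimate at the exponent $p+1$. Define functions on $\ZZ_N=\ZZ/N\ZZ$ by
$$
f(\xi)=|\Lambda|^{-1}D(\xi/N),\qquad g(\xi)=|\Lambda|^{-1}G(\xi/N),
$$
and let $A=\|f\|_{\ell^p}$. Note that $A\geq f(0)=1$. The first step in the next proof is the usual Hal\'asz-Montgomery argument for large values. The gain comes from applying the same positivity a second time, to $|f|^2$ and $|g|^2$.

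\begin{lemma}\label{weak}
If $2<p\leq3$, then
$$
|\{\xi\in\ZZ_N:|g(\xi)|\geq s\}|\leq A^{(p+3)/2}s^{-(p+1)}\qquad\forall s>0.
$$
\end{lemma}

\begin{proof}
For functions $h,u,v$ on $\ZZ_N$, write
$$
\langle u,v\rangle_h=\sum_{\xi,\zeta\in\ZZ_N}h(\xi-\zeta)u(\xi)\overline{v(\zeta)}.
$$
With $\check u(n)=\sum_\xi u(\xi)e(n\xi/N)$, we have
\begin{align*}
\langle u,v\rangle_g&=|\Lambda|^{-1}\sum_{n\in\Lambda}a_n\check u(n)\overline{\check v(n)},\\
\langle u,v\rangle_{|g|^2}&=|\Lambda|^{-2}\sum_{n,n'\in\Lambda}a_n\overline{a_{n'}}\,\check u(n-n')\overline{\check v(n-n')}.
\end{align*}
The same formulas hold for $f$, with every $a_n$ equal to $1$. By the Cauchy-Schwarz inequality,
\begin{align}
\label{cs1}
|\langle u,v\rangle_g|^2&\leq\langle u,u\rangle_f\,\langle v,v\rangle_f,\\
\label{cs2}
|\langle u,v\rangle_{|g|^2}|^2&\leq\langle u,u\rangle_{|f|^2}\,\langle v,v\rangle_{|f|^2}.
\end{align}

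Let $V=\{\xi:|g(\xi)|\geq s\}$ and $m=|V|$. We may assume that $m>0$. Let $\rho(\zeta)$ be the number of pairs $(\xi,\xi')\in V^2$ with $\xi-\xi'=\zeta$, so that $\|\rho\|_{\ell^1}=m^2$. In (\ref{cs1}), take $u=\overline g/|g|$ on $V$ and $u=0$ elsewhere, and take $v=\one_{\{0\}}$. By H\"older's inequality,
$$
m^2s^2\leq\sum_\zeta\rho(\zeta)|f(\zeta)|\leq A\|\rho\|_{\ell^{p'}}\leq A\,\|\rho\|_{\ell^1}^{(p-2)/(p-1)}\|\rho\|_{\ell^p}^{1/(p-1)}.
$$
Raising this to the power $p-1$, we get
\begin{equation}\label{rholower}
m^2s^{2p-2}\leq A^{p-1}\|\rho\|_{\ell^p}.
\end{equation}

Next, use (\ref{cs2}) with $u=\one_V$ and with $v\geq0$ chosen so that $\|v\|_{\ell^{p'}}=1$ and $\sum_\zeta\rho(\zeta)v(\zeta)=\|\rho\|_{\ell^p}$. Keeping only the terms with $\xi-\zeta\in V$, we see that
$$
\langle u,v\rangle_{|g|^2}\geq s^2\sum_\zeta\rho(\zeta)v(\zeta)=s^2\|\rho\|_{\ell^p}.
$$
Young's inequality gives $\langle v,v\rangle_{|f|^2}\leq\||f|^2\|_{\ell^{p/2}}\|v\|_{\ell^{p'}}^2=A^2$. Since $p\leq3$, we have $2p'\geq p$, and so
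$$
\langle u,u\rangle_{|f|^2}=\sum_\zeta\rho(\zeta)|f(\zeta)|^2\leq\|\rho\|_{\ell^p}\|f\|_{\ell^{2p'}}^2\leq A^2\|\rho\|_{\ell^p}.
$$
Thus (\ref{cs2}) implies that $\|\rho\|_{\ell^p}\leq A^4s^{-4}$. By (\ref{rholower}), $m^2s^{2p+2}\leq A^{p+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}(i)]
Let $X=N^{1-2/p}A^2$ and $Y=A^{(p+3)/2}$. By Parseval's identity and H\"older's inequality, $\|g\|_{\ell^2}^2\leq\|f\|_{\ell^2}^2\leq X$. Given $s>0$, use this bound where $|g|<s$, and use Lemma \ref{weak} where $2^js\leq|g|<2^{j+1}s$, $j\geq0$. The result is
$$
\|g\|_{\ell^p}^p\lesssim s^{p-2}X+s^{-1}Y.
$$
Choosing $s^{p-1}=Y/X$, we obtain
$$
\|g\|_{\ell^p}^p\lesssim X^{1/(p-1)}Y^{(p-2)/(p-1)}=N^{(p-2)/(p(p-1))}A^{(p+2)/2}.
$$
As $A\geq1$, the last factor is at most $A^p=\|f\|_{\ell^p}^p$. By Theorem \ref{MZ}, $\|G\|_p/\|D\|_p\approx\|g\|_{\ell^p}/\|f\|_{\ell^p}$, and the proof is complete.
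\end{proof}

\section{Proof of the claim}\label{claim}

It remains to prove (\ref{fekete}). We use Weil's bound for Kloosterman sums \cite{We}: if $b_1,b_2\in\FF_q$ are non-zero, then
$$
\Big|\sum_{x\neq0}e_q(b_1x+b_2/x)\Big|\leq2q^{1/2}.
$$
For $c\neq0$, the equation $t^2-v^2=c$ has $1+\chi(t^2-c)$ solutions $v$ for each $t$. Its solutions are parametrized by $x=t+v\neq0$, with $t=(x+c/x)/2$. Hence
$$
\sum_{t\in\FF_q}\chi(t^2-c)e_q(bt)=\sum_{x\neq0}e_q\big(b(x+c/x)/2\big)-q\one_{b=0}.
$$
This equals $-1$ if $b=0$, and is a Kloosterman sum otherwise. Taking $c=h^2/4$ and translating $t$, we conclude that the function $\chi_h(t)=\chi(t)\chi(t+h)$ satisfies
\begin{equation}\label{weil}
\Big|\sum_{t\in\FF_q}\chi_h(t)e_q(bt)\Big|\leq2q^{1/2}\qquad\forall b,h\in\FF_q,\ h\neq0.
\end{equation}

Regard $[T]$ as a subset of $\FF_q$, and let $U_h=\{u\in[T]:u+h\in[T]\}$ for $h\in\FF_q$. Then
$$
|\Phi_y(s)|^2=\sum_{h\in\FF_q}C_h(y)e_q(hs),\qquad\text{where}\quad C_h(y)=\sum_{u\in U_h}\chi_h(y+u).
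$$
Clearly $|C_0(y)|\leq T$. For $h\neq0$, the function $C_h$ is the convolution of $\chi_h$ with the indicator function of $-U_h$. By (\ref{weil}) and Parseval's identity, $\sum_y|C_h(y)|^2\leq4q|U_h|$. Since $\sum_h|U_h|=T^2$, a final application of Parseval's identity gives
$$
\EE_y\EE_s|\Phi_y(s)|^4=\sum_{h\in\FF_q}\EE_y|C_h(y)|^2\leq T^2+4\sum_{h\neq0}|U_h|\leq5T^2,
$$
which is (\ref{fekete}).

\end{document}
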